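\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Factor width and permanents of Hadamard powers]{On factor width and
permanents of Hadamard powers of positive matrices}
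\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two critical exponent problems for entrywise powers of positive
semidefinite matrices. First, we determine all the powers that preserve
the nonnegative matrices of factor width at most $k$, which proves a
conjecture of Johnston, Moein, and Plosker. Second, we consider Chollet's
1982 conjecture that $\per(A\circ B)\le\per A\per B$. For correlation
matrices of every order, we prove that
$\per(A\circ B)\le(\per A\per B)^{1.27}$. We do not reach the exponent $1$
in general. We do reach it for every Hadamard product of three or more
matrices, and for two matrices when one of them has smallest eigenvalue at
least $3/5$. The proofs rest on a recursion which also bounds the
permanent below by a monomer--dimer partition function. As an application,
we prove Marcus's conjecture on permanents of block matrices for any
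number of blocks of size at least $32$, provided that the diagonal blocks
are diagonal matrices.
\end{abstract}
\maketitle

\section{Introduction}

By the Schur product theorem, the entrywise product $A\circ B$ of two
positive semidefinite matrices is positive semidefinite. Fractional powers
$A^{\circ\alpha}:=(a_{ij}^\alpha)$ of nonnegative matrices behave
differently: in order $n$, they preserve positivity only from the
\emph{critical exponent} $n-2$ onwards \cite{FH}. In this paper we ask how
Hadamard powers and products act on two finer invariants of a positive
semidefinite matrix, its factor width and its permanent.

For factor width, our starting point is a method that Guillot, Khare, and Rajaratnam
\cite[Proposition 6.6]{GKR} applied to the powers $z\mapsto|z|^\alpha$,
extending an argument of FitzGerald and Horn \cite{FH}. One writes an
increment of the power map as the integral of a derivative. The derivative
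is a lower power, and only a smaller principal submatrix contributes to
it, so an induction becomes possible. Counterexamples are obtained in
\cite{GKR} by expanding near a matrix of rank one and isolating a single
term by linear independence.

A matrix has factor width at most $k$ if it is a sum of positive
semidefinite matrices supported on $k\times k$ principal blocks. Johnston,
Moein, and Plosker \cite{JMP} conjectured that the critical exponent for
this property is $\min(k-1,n-2)$. Our first main result proves their
conjecture. The proof is short: we apply the integral formula to one
summand at a time.

The greater part of the paper concerns permanents. Chollet \cite{Chollet}
asked whether $\per(A\circ B)\le\per A\per B$ for all positive
semidefinite $A$ and $B$. This too is a critical exponent problem, as it
amounts to asking whether $\per(|a_{ij}|^\alpha)\le(\per A)^\alpha$ holds
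down to $\alpha=2$. The conjecture is known in small orders and for special
classes of matrices. To our knowledge, no finite $\alpha$ was known to
work in all orders. We show that $\alpha=2.54$ does, and we prove the
conjectured inequality itself for three or more factors and for two
factors of which one is well conditioned. The general case of two factors
is \emph{not} proved here.

The difficulty is that the terms of $\per A$ can cancel, so that good lower
bounds are scarce. We replace $\per A$ by a smaller quantity, and express
its increment upon adding one index as the Gaussian integral of a second
derivative. The lowered powers that appear are the same quantity for
smaller principal submatrices. This gives a recursion without
cancellation. It also yields a strengthening of Marcus's inequality
$\per A\ge\prod_i a_{ii}$, and new cases of Marcus's conjecture on block
matrices.

Section \ref{Slit} reviews earlier work, and Section \ref{Sprelim} states
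the results. Factor width is treated in Section \ref{Swidth}. The
recursion is proved in Section \ref{Slower}, and is applied to Hadamard
products in Section \ref{Shad} and to block matrices in Section
\ref{Sblock}.\medskip

\noindent\textbf{Notation:}
For $K\subset\C$, let $\bp_n(K)$ be the set of positive semidefinite
$n\times n$ matrices with entries in $K$. A \emph{correlation matrix} is an
element of $\bp_n(\C)$ with unit diagonal. We write $A\ge B$ for the
Loewner order, $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms,
and $[n]:=\{1,\dots,n\}$. The submatrix with rows $S$ and columns $T$ is
$A[S,T]$, and $A_S:=A[S,S]$. The empty matrix has permanent $1$. We
abbreviate $S\setminus\{j\}$ and $S\setminus\{i,j\}$ to $S-j$ and $S-i-j$.

\section{Literature review}\label{Slit}

For $\alpha>0$ and $x\in\R$, put $\phi_\alpha(x):=|x|^\alpha$ and
$\psi_\alpha(x):=\sgn(x)|x|^\alpha$. We write $f[A]:=(f(a_{ij}))$.

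\begin{theorem}[FitzGerald and Horn \cite{FH}, Bhatia and Elsner
\cite{BE}, Hiai \cite{Hiai}; see also \cite{GKR2}]\label{TFH}
Let $n\ge2$ and $\alpha>0$. If $\alpha\ge n-2$, then $\phi_\alpha[A]$ and
$\psi_\alpha[A]$ lie in $\bp_n(\R)$ for all $A\in\bp_n(\R)$. If
$\alpha<n-2$ is not an integer, then $A^{\circ\alpha}\notin\bp_n(\R)$ for
some $A\in\bp_n((0,\infty))$.
\end{theorem}

\begin{definition}[\cite{BCPT}]
A real symmetric matrix has \emph{factor width at most $k$} if it is a sum
of real positive semidefinite matrices, each of which vanishes outside some
$k\times k$ principal submatrix.
\end{definition}

Johnston, Moein, and Plosker showed that positive integer powers preserve
this property, and proposed the following for real powers.

\begin{conjecture}[{\cite[Section 6.1]{JMP}}]\label{CJMP}
If $A\in\bp_n([0,\infty))$ has factor width at most $k$, then so does
$A^{\circ\alpha}$ for every positive $\alpha\ge\min(k-1,n-2)$.
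\end{conjecture}

We turn to permanents. Marcus \cite{Marcus} proved that
$\per A\ge\prod_ia_{ii}$ for $A\in\bp_n(\C)$. We will use Lieb's extension
of this inequality.

\begin{theorem}[Lieb \cite{Lieb}]\label{TLieb}
If $A\in\bp_n(\C)$ and $T\subset[n]$, then
$\per A\ge\per A_T\,\per A_{[n]\setminus T}$.
\end{theorem}

For correlation matrices, Grone and Pierce \cite{GP} showed that
$\per A\ge\|A\|_F^2/n$. The bounds of Anari, Gurvits, Oveis Gharan, and
Saberi \cite{AGOS} determine $\per A$ up to a factor exponential in $n$.
Such a loss cannot be afforded near the identity matrix, where the next
two conjectures are equalities.

\begin{conjecture}[Chollet \cite{Chollet}]\label{CChollet}
For all $A,B\in\bp_n(\C)$, we have $\per(A\circ B)\le\per A\,\per B$.
\end{conjecture}

\begin{conjecture}[Marcus, see \cite{MM}]\label{CMarcus}
If $H=(H_{st})_{s,t=1}^n\in\bp_{kn}(\C)$ has $k\times k$ blocks, then
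\begin{equation}\label{EMarcus}
\per\big((\per H_{st})_{s,t=1}^n\big)\le\per H.
\end{equation}
\end{conjecture}

Conjecture \ref{CChollet} is known for small $n$; see for instance
\cite{GH,Hut4}. Bapat and Sunder \cite{BS} proposed the stronger bound
$\per(A\circ B)\le\per A\prod_ib_{ii}$, which Drury \cite{Drury}
disproved. Drury also suggested an inequality between $\per A$ and the
permanents of its principal submatrices of orders $n-1$ and $n-2$ (see
\cite{Zhang}), which would give Conjecture \ref{CChollet} by induction.
Hutchinson \cite{Hut} found a counterexample to it. Our induction in
Section \ref{Shad} has the same shape, but is run on a minorant of the
permanent.

Conjecture \ref{CMarcus} was proved by Lieb \cite{Lieb} for $n=2$. Pate
proved it for real matrices when $k$ is large in terms of $n$. We refer to
the survey \cite{Zhang} for the history of both problems.

\section{Preliminaries and main results}\label{Sprelim}

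\subsection{Permanents and Gaussian vectors}

Let $\xi$ be a circularly symmetric complex Gaussian vector with
$\E[\xi_i\overline{\xi_j}]=c_{ij}$. Wick's formula states that
\begin{equation}\label{EWick}
\E\Big[\prod_{i\in S}\xi_i\prod_{j\in T}\overline{\xi_j}\Big]
=\per C[S,T]\qquad\text{if }|S|=|T|.
\end{equation}
By the Cauchy--Schwarz inequality, it implies the bound
$|\per C[S,T]|^2\le\per C_S\,\per C_T$ of Marcus and Newman \cite{MN}. We
record a standard consequence.

\begin{lemma}\label{Lupper}
If $C$ is a correlation matrix and $j\in S\subset[n]$, then
\[
\per C_S\le\per C_{S-j}
+\Big(\sum_{i\in S-j}|c_{ij}|\sqrt{\per C_{S-i-j}}\Big)^2.
\]
\end{lemma}

\begin{proof}
Expanding along row $j$ and column $j$ gives
\[
\per C_S=\per C_{S-j}
+\sum_{i,l\in S-j}c_{ij}c_{jl}\per C[S-i-j,\,S-l-j].
\]
Now apply the Marcus--Newman bound to each term of the sum.
\end{proof}

Conjectures \ref{CChollet} and \ref{CMarcus} are unaffected by congruence
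with a positive diagonal matrix, and both sides vanish if a diagonal entry
is zero. It therefore suffices to consider correlation matrices.

\subsection{Main results}

Our first result proves Conjecture \ref{CJMP}, whose case $k=1$ is
trivial.

\begin{utheorem}\label{Twidth}
Let $2\le k\le n$ and $\alpha>0$. The following are equivalent.
\begin{enumerate}
\item If $A\in\bp_n([0,\infty))$ has factor width at most $k$, then so does
$A^{\circ\alpha}$.
\item $\alpha\in\N\cup[\min(k-1,n-2),\infty)$.
\end{enumerate}
\end{utheorem}

A \emph{matching} of a set is a collection of disjoint two-element subsets
of it. Our second result bounds the permanent below by a monomer--dimer
partition function in the sense of \cite{HL}. Keeping only the empty
matching gives back Marcus's inequality.

\begin{utheorem}\label{Tmatch}
For every $n\times n$ correlation matrix $A$,
\[
\per A\ge\sum_{\mu}\prod_{\{i,j\}\in\mu}\frac{|a_{ij}|^2}{4},
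\]
where $\mu$ runs over all matchings of $[n]$.
\end{utheorem}

\noindent In particular $\per A\ge1+(\|A\|_F^2-n)/8$, which improves on the
Grone--Pierce inequality for $n>8$. Our third result concerns Chollet's
conjecture. None of its constants depends on the order of the matrices.

\begin{utheorem}\label{Tchollet}
Let $A$ and $B$ be $n\times n$ correlation matrices.
\begin{enumerate}
\item $\per(A\circ B)\le(\per A\,\per B)^{1.27}$.
\item $\per(A\circ B)\le\per A\,(\per B)^{8/5}$.
\item If $B\ge\frac35I$, or if both $A\ge\frac38I$ and $B\ge\frac38I$, then
$\per(A\circ B)\le\per A\,\per B$.
\end{enumerate}
\end{utheorem}

\noindent With a third factor, no hypothesis and no extra exponent are
needed.

\begin{corollary}\label{Cthree}
If $k\ge3$ and $A_1,\dots,A_k\in\bp_n(\C)$, then
\[
\per(A_1\circ\cdots\circ A_k)\le\per A_1\cdots\per A_k.
\]
\end{corollary}

\noindent We also obtain a critical exponent for the permanent.

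\begin{corollary}\label{Ccrit}
There is a number $\alpha_c\in[2,2.54]$ with the following property. Given
$\alpha>0$, the inequality $\per(|a_{ij}|^\alpha)\le(\per A)^\alpha$ holds
for all $n$ and all $A\in\bp_n(\C)$ if and only if $\alpha\ge\alpha_c$.
Conjecture \ref{CChollet} is equivalent to $\alpha_c=2$.
\end{corollary}

Our last result gives cases of Marcus's conjecture in which the number of
blocks is unrestricted.

\begin{utheorem}\label{Tblock}
Let $H=(H_{st})_{s,t=1}^n\in\bp_{kn}(\C)$ have $k\times k$ blocks. Then
\eqref{EMarcus} holds if either
\begin{enumerate}
\item $k\ge3$ and all the blocks $H_{st}$ are diagonal matrices, or
\item $k\ge32$ and the blocks $H_{11},\dots,H_{nn}$ are diagonal matrices.
\end{enumerate}
\end{utheorem}

\section{Powers preserving factor width}\label{Swidth}

The summands in a factor width decomposition of a nonnegative matrix may
have negative entries. For this reason we work with the odd extension
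$\psi_\alpha$.

\begin{proof}[{\bf Proof of Theorem \ref{Twidth}}]\hfill

\noindent{\bf Proof of (2) $\Rightarrow$ (1).}
Write $A=B_1+\dots+B_m$, where $B_l\in\bp_n(\R)$ vanishes outside
$S_l\times S_l$ and $|S_l|=k$. The case $\alpha=1$ is trivial. For an
integer $\alpha\ge2$, the required decomposition is
$A^{\circ\alpha}=\sum_lB_l\circ A^{\circ(\alpha-1)}$. If $k=n$ and
$\alpha\ge n-2$, the claim is Theorem \ref{TFH}.

In the remaining case, $\alpha>k-1\ge1$. Then $\psi_\alpha$ is
continuously differentiable on $\R$, with derivative
$\alpha\phi_{\alpha-1}$. Put $C_0:=0$ and $C_l:=B_1+\dots+B_l$. Integrating
entry by entry,
\begin{equation}\label{Eint}
\psi_\alpha[C_l]-\psi_\alpha[C_{l-1}]
=\alpha\int_0^1B_l\circ\phi_{\alpha-1}[C_{l-1}+\lambda B_l]\,d\lambda.
\end{equation}
The integrand vanishes outside $S_l\times S_l$. The matrix
$(C_{l-1}+\lambda B_l)_{S_l}$ lies in $\bp_k(\R)$, and $\alpha-1>k-2$. By
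Theorem \ref{TFH} and the Schur product theorem, the integrand is therefore
positive semidefinite. Summing \eqref{Eint} over $l$ shows that
$A^{\circ\alpha}=\psi_\alpha[C_m]$ has factor width at most $k$.\medskip

\noindent{\bf Proof of (1) $\Rightarrow$ (2).}
This direction can be deduced from \cite[Theorem 1.4]{GKR3}. We give a
direct argument along the lines of \cite{GKR,GKR2}. For $k=n$, use Theorem
\ref{TFH}. Otherwise, after padding with zeros, we may take $n=k+1$. Let
$\alpha<k-1$ be a non-integer, and for $\epsilon>0$ set
\[
p:=(1,0,1,\dots,1)^T,\qquad
q:=(0,1,\epsilon,2\epsilon,\dots,(k-1)\epsilon)^T.
\]
Then $A:=pp^T+qq^T$ is nonnegative and has factor width at most $k$. The
leading $2\times2$ block of $A^{\circ\alpha}$ is the identity, and its
Schur complement is
\[
D:=\big((1+\epsilon^2ij)^\alpha-1
-\epsilon^{2\alpha}(ij)^\alpha\big)_{i,j=1}^{k-1}.
\]
Let $r:=\lfloor\alpha\rfloor\le k-2$ and $u:=(1,\dots,k-1)^T$. By
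Descartes' rule of signs, the vectors
$u^{\circ1},\dots,u^{\circ r},u^{\circ\alpha}$ are linearly independent.
Choose $v\in\R^{k-1}$ orthogonal to the first $r$ of them, with
$v^Tu^{\circ\alpha}=1$. The binomial series gives
$v^TDv=-\epsilon^{2\alpha}+O(\epsilon^{2r+2})$, which is negative for small
$\epsilon$. Thus $A^{\circ\alpha}$ is not even positive semidefinite.
\end{proof}

\section{Lower bounds for the permanent}\label{Slower}

\subsection{A minorant of the permanent}

Throughout this section, $\tau\in(0,1]$ and $A$ is a correlation matrix
with $A\ge(1-\tau)I$. The choice $\tau=1$ is always allowed. The matrix
$A':=\tau^{-1}(A-(1-\tau)I)$ is again a correlation matrix, so there are
unit vectors $v_1,\dots,v_n\in\C^n$ with $a'_{ij}=v_i^*v_j$.

\begin{definition}
Let $G$ be an $n\times2$ matrix of independent standard complex Gaussian
variables. For $i\in[n]$ and $S\subset[n]$, set
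\[
g_i:=1-\tau+\frac\tau2\,|v_i^*G|^2,\qquad
Q_A(S):=\E\prod_{i\in S}g_i,
\]
where $|\cdot|$ is the Euclidean norm on $\C^2$.
\end{definition}

Clearly $Q_A(S)>0$ and $Q_A(\emptyset)=1$. For $\tau=1$, the number
$Q_A([n])$ is a normalized $\alpha$-permanent with $\alpha=2$. The way in
which Lieb's inequality is used next is taken from Frenkel \cite{Frenkel}.

\begin{lemma}\label{Lminor}
$Q_A([n])\le\per A$.
\end{lemma}

\begin{proof}
The two columns of $G$ are independent. Expanding the product and using
\eqref{EWick} and Theorem \ref{TLieb}, we get
\begin{align*}
Q_A([n])&=\sum_{U\subset[n]}(1-\tau)^{n-|U|}\tau^{|U|}\,2^{-|U|}
\sum_{T\subset U}\per A'_T\,\per A'_{U\setminus T}\\
&\le\sum_{U\subset[n]}(1-\tau)^{n-|U|}\tau^{|U|}\per A'_U.
\end{align*}
The last sum equals $\per((1-\tau)I+\tau A')=\per A$.
\end{proof}

\subsection{The recursion}

Away from the origin, $\log|z|^2$ is harmonic on $\C$ but strictly
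subharmonic on $\C^2$. This is why we use two columns instead of one.
Define
\[
F_\tau(y):=1+\frac{\tau y}{4\tau-y}\qquad(0\le y<4\tau),
\]
and note that $F_1(y)=(1-y/4)^{-1}$.

\begin{proposition}\label{Prec}
Let $j\in S\subset[n]$, and put
\begin{equation}\label{Ey}
y:=\sum_{i\in S-j}|a_{ij}|^2\,\frac{Q_A(S-i-j)}{Q_A(S-j)}.
\end{equation}
Then $y<4\tau$ and $Q_A(S)\ge F_\tau(y)\,Q_A(S-j)$. In particular,
$Q_A(S)\ge Q_A(S-j)$.
\end{proposition}

\begin{proof}
The law of $G$ is unitarily invariant, so we may assume that $v_j$ is the
first standard basis vector. Let $z=(z_1,z_2)$ be the first row of $G$.
Then $v_j^*G=z$, and $v_i^*G=a'_{ij}z+w_i$, where $w_i$ depends only on the
other rows. Write
\[
\partial_c:=\frac{\partial}{\partial z_c},\qquad
\Delta:=\sum_{c=1}^2\partial_c\overline{\partial}_c,\qquad
|\partial f|^2:=\sum_{c=1}^2|\partial_cf|^2.
\]
Set
\[
P:=\prod_{i\in S-j}g_i,\qquad q:=\E P=Q_A(S-j),\qquad
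N:=\E\big[(|z|^2-2)P\big].
\]
Since $g_j=1+\frac\tau2(|z|^2-2)$, we have
\begin{equation}\label{Einc}
Q_A(S)=q+\frac\tau2N.
\end{equation}

We first express $N$ through derivatives of $P$. For a polynomial $f$ in
the entries of $G$ and their conjugates, Gaussian integration by parts
gives $\E[\overline{z_c}f]=\E[\partial_cf]$ and
$\E[z_cf]=\E[\overline{\partial}_cf]$. Apply the first identity to
$f=z_cP$ and the second to $f=\partial_cP$, and sum over $c$. This yields
\begin{equation}\label{Eparts}
N=\sum_{c=1}^2\E[z_c\,\partial_cP]=\E[\Delta P].
\end{equation}

Next we bound $\Delta P$ from below. For $i\in S-j$,
\[
\Delta g_i=\tau|a'_{ij}|^2,\qquad
|\partial g_i|^2=\frac{\tau^2}{4}|a'_{ij}|^2\,|v_i^*G|^2
\le\frac\tau2|a'_{ij}|^2g_i.
\]
As $a_{ij}=\tau a'_{ij}$, it follows that wherever $g_i>0$,
\[
\Delta\log g_i=\frac{\Delta g_i}{g_i}-\frac{|\partial g_i|^2}{g_i^2}
\ge\frac{|a_{ij}|^2}{2\tau g_i}.
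\]
Almost surely $P>0$, and then
\[
\Delta P=\frac{|\partial P|^2}{P}+P\,\Delta\log P
\ge\frac{|\partial P|^2}{P}
+\frac1{2\tau}\sum_{i\in S-j}|a_{ij}|^2\frac{P}{g_i}.
\]
Since $\E[P/g_i]=Q_A(S-i-j)$, taking expectations gives
\begin{equation}\label{ElowerN}
N\ge\E\frac{|\partial P|^2}{P}+\frac{yq}{2\tau}.
\end{equation}
In particular $N\ge0$, and the expectation in \eqref{ElowerN} is finite.

Finally we estimate that expectation, as in the Cram\'er--Rao inequality.
By the first equality in \eqref{Eparts} and the Cauchy--Schwarz
inequality,
\[
N^2\le\E\big[|z|^2P\big]\;\E\frac{|\partial P|^2}{P}
=(2q+N)\,\E\frac{|\partial P|^2}{P}.
\]
Together with \eqref{ElowerN}, this shows that
\[
\frac{yq}{2\tau}\le N-\frac{N^2}{2q+N}=\frac{2qN}{2q+N}.
\]
In terms of $\nu:=N/(2q)$, we have proved that $y/(4\tau)\le\nu/(1+\nu)$.
Hence $y<4\tau$ and $\nu\ge y/(4\tau-y)$. By \eqref{Einc},
$Q_A(S)=q(1+\tau\nu)\ge qF_\tau(y)$.
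\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tmatch}}]
Take $\tau=1$. Since $F_1(y)\ge1+y/4$, Proposition \ref{Prec} gives
\[
Q_A(S)\ge Q_A(S-j)+\sum_{i\in S-j}\frac{|a_{ij}|^2}{4}\,Q_A(S-i-j).
\]
The sum of $\prod_{\{i,l\}\in\mu}(|a_{il}|^2/4)$ over the matchings $\mu$ of
$S$ satisfies this recursion with equality, as one sees by conditioning on
the partner of $j$. It equals $1$ for $S=\emptyset$. By induction it is at
most $Q_A(S)$, and Lemma \ref{Lminor} completes the proof.
\end{proof}

\section{Permanents of Hadamard products}\label{Shad}

\subsection{Reduction to a scalar inequality}

Lemma \ref{Lupper} and Proposition \ref{Prec} involve the same subsets of
$S$, so the two recursions can be compared one step at a time.

\begin{proposition}\label{Pcompare}
Let $\sigma,\tau\in(0,1]$ and $\beta,\gamma\ge1$ be such that
\begin{equation}\label{Escalar}
F_\sigma(x)^\beta F_\tau(y)^\gamma\ge1+xy
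\qquad\text{for all }x\in[0,4\sigma),\ y\in[0,4\tau).
\end{equation}
If $A\ge(1-\sigma)I$ and $B\ge(1-\tau)I$ are correlation matrices, then
\[
\per(A\circ B)\le(\per A)^\beta(\per B)^\gamma.
\]
\end{proposition}

\begin{proof}
Form $Q_A$ with the parameter $\sigma$ and $Q_B$ with the parameter
$\tau$. By the Schur product theorem, $C:=A\circ B$ is a correlation
matrix. In view of Lemma \ref{Lminor}, it suffices to show that
\[
\per C_S\le R(S):=Q_A(S)^\beta Q_B(S)^\gamma
\qquad\text{for all }S\subset[n].
\]
We use induction on $|S|$, the empty set being trivial. Fix $j\in S$. For
$i\in S-j$, put
\[
\xi_i:=\frac{Q_A(S-i-j)}{Q_A(S-j)},\qquad
\eta_i:=\frac{Q_B(S-i-j)}{Q_B(S-j)}.
\]
These numbers lie in $(0,1]$ by Proposition \ref{Prec}. As
$\beta,\gamma\ge1$, the induction hypothesis gives
$\per C_{S-i-j}\le\xi_i\eta_iR(S-j)$.

Let $x:=\sum_i|a_{ij}|^2\xi_i$ and $y:=\sum_i|b_{ij}|^2\eta_i$; these are
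the quantities \eqref{Ey} for $A$ and $B$. By Lemma \ref{Lupper} and the
Cauchy--Schwarz inequality,
\[
\per C_S\le R(S-j)\Big(1+\Big(\sum_i|a_{ij}||b_{ij}|
\sqrt{\xi_i\eta_i}\Big)^2\Big)\le R(S-j)(1+xy).
\]
On the other hand, Proposition \ref{Prec} shows that $x<4\sigma$,
$y<4\tau$, and $R(S)\ge F_\sigma(x)^\beta F_\tau(y)^\gamma R(S-j)$. The
induction step now follows from \eqref{Escalar}.
\end{proof}

\subsection{Chollet's inequality and the critical exponent}

\begin{proof}[{\bf Proof of Theorem \ref{Tchollet}}]
In each case we verify \eqref{Escalar}.\medskip

\noindent{\bf Proof of (1).}
Take $\sigma=\tau=1$ and $\beta=\gamma=1.27$. Since
\begin{equation}\label{ECS}
1+xy\le\sqrt{1+x^2}\,\sqrt{1+y^2},
\end{equation}
it is enough to show that
\[
h(y):=-1.27\log(1-y/4)-\tfrac12\log(1+y^2)\ge0\qquad\text{on }[0,4).
\]
We have $h(0)=0$, and $h'(y)$ has the sign of $2.27y^2-4y+1.27$. So the
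minimum of $h$ is attained at $0$ or at the larger root $y_0$ of this
quadratic, which lies in $(1.345,1.35)$. There
\[
h(y_0)\ge-1.27\log(1-1.345/4)-\tfrac12\log(1+1.35^2)>0.520-0.519>0.
\]

\noindent{\bf Proof of (2).}
For $\sigma=\beta=1$, condition \eqref{Escalar} reads
$F_\tau(y)^\gamma\ge(1-x/4)(1+xy)$. If $y\le1/4$, the right side is at most
$1$ and there is nothing to prove. For $y>1/4$, the right side equals
$(4y-xy)(1+xy)/(4y)$. By the arithmetic-geometric mean inequality, it then
suffices to show that
\begin{equation}\label{Eone}
F_\tau(y)^\gamma\ge\frac{(1+4y)^2}{16y}=1+\frac{(4y-1)^2}{16y}
\qquad\text{for }\tfrac14\le y<4\tau.
\end{equation}
The right side of \eqref{Eone} is increasing on this interval.

Take $\tau=1$ and $\gamma=8/5$, and put
\[
h(y):=-\tfrac85\log(1-y/4)-\log\frac{(1+4y)^2}{16y}.
\]
Then $h(1/4)>0$, and $h'(y)$ has the sign of $52y^2-77y+20$. The larger
root $y_0$ of this quadratic lies in $(1.14,1.15)$, and
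\[
h(y_0)\ge-\tfrac85\log(0.715)-\log\frac{5.6^2}{18.4}>0.536-0.534>0.
\]
This proves \eqref{Eone}.\medskip

\noindent{\bf Proof of (3).}
Suppose first that $B\ge\frac35I$. We check \eqref{Eone} with $\tau=2/5$
and $\gamma=1$. Here $F_\tau(y)=1+2y/(8-5y)$, so the claim is that
$32y^2\ge(8-5y)(4y-1)^2$. Writing $y=\frac34+t$ with $t\ge-\frac12$, we
find
\[
32y^2-(8-5y)(4y-1)^2=1+t^2(44+80t)>0.
\]

Suppose next that $A,B\ge\frac38I$, and take $\sigma=\tau=5/8$ and
$\beta=\gamma=1$. Now $F_\tau(y)=(20-3y)/(20-8y)$. By \eqref{ECS}, it
suffices to show that $F_\tau(y)^2\ge1+y^2$ on $[0,5/2)$. Writing $y=1+t$
with $t<\frac32$, we find
\[
(20-3y)^2-(1+y^2)(20-8y)^2=y\big(1-7t+(128-64t)t^2\big)
\ge y(1-7t+32t^2).
\]
The last quadratic has negative discriminant, so it is positive.
\end{proof}

For a permutation $\pi$ of $[n]$, write $a_\pi:=\prod_ia_{i\pi(i)}$. If $A$
is a correlation matrix, then $|a_\pi|\le1$ and $\per A\ge1$. Theorem
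\ref{Tchollet}(1) with $B=\overline A$ therefore gives, for every
$\alpha\ge2.54$,
\begin{equation}\label{Enorm}
\sum_\pi|a_\pi|^\alpha\le\sum_\pi|a_\pi|^2=\per(A\circ\overline A)
\le(\per A)^{2.54}\le(\per A)^\alpha.
\end{equation}
By diagonal scaling, the inequality between the outer terms holds for all
$A\in\bp_n(\C)$.

\begin{proof}[Proof of Corollary \ref{Cthree}]
Apply H\"older's inequality to
$\per(A_1\circ\cdots\circ A_k)=\sum_\pi\prod_l(A_l)_\pi$, and then use
\eqref{Enorm} with $\alpha=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ccrit}]
The quantity $(\sum_\pi|a_\pi|^\alpha)^{1/\alpha}$ is continuous and
nonincreasing in $\alpha$. Hence the admissible exponents form a closed
subset of $(0,\infty)$ that contains every number larger than one of its
elements. It contains $2.54$ by \eqref{Enorm}.

To exclude $\alpha<2$, let $n$ be a power of $2$, and let $W$ be a
symmetric Hadamard matrix of order $n$ with its diagonal replaced by zeros.
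Then $\|W\|\le\sqrt n+1\le2\sqrt n$, so $A:=I+W/(2\sqrt n)$ is a
correlation matrix with $\|A\|\le2$. If $u$ is the normalized
symmetrization of $e_1\otimes\cdots\otimes e_n$, then
$\per A=u^*A^{\otimes n}u\le2^n$. However,
\[
\sum_\pi|a_\pi|^\alpha\ge n!\,(2\sqrt n)^{-\alpha n}
\ge\Big(\frac{n^{1-\alpha/2}}{2^\alpha e}\Big)^n,
\]
which exceeds $2^{\alpha n}$ for large $n$.

Finally, admissibility of $\alpha=2$ is the case $B=\overline A$ of
Conjecture \ref{CChollet}. As Chollet observed, that case implies the
general one by the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}
Proposition \ref{Pcompare} does not give Conjecture \ref{CChollet} in full.
Indeed $F_1(1)^2=16/9<2$, so \eqref{Escalar} fails when
$\sigma=\tau=\beta=\gamma=1$.
\end{remark}

\section{Permanents of block matrices}\label{Sblock}

To deduce Theorem \ref{Tblock} from Theorem \ref{Tmatch}, we bound the
permanent of a block in a way that avoids a prescribed row and column.

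\begin{lemma}\label{Lcontr}
Let $k\ge32$, and let $M$ be a $k\times k$ complex matrix with $\|M\|\le1$.
If $M'$ is obtained from $M$ by deleting one row and one column, then
$4\sqrt2\,|\per M|\le\|M'\|_F^2$.
\end{lemma}

\begin{proof}
Put $\delta:=\|M'\|_F$, and let $x$ be uniformly distributed on
$\{\pm1\}^k$. For every $k\times k$ matrix $L$, Glynn's formula
\cite{Glynn} states that $\per L=\E\prod_ax_a(Lx)_a$. Hence
\begin{equation}\label{EGlynn}
|\per L|\le\E\prod_{a=1}^k|(Lx)_a|.
\end{equation}
The rows and columns of $M$ have norm at most $1$, and $|Mx|^2\le k$. So
the arithmetic-geometric mean inequality gives
\[
|\per M|\le\E\Big(\frac{|Mx|^2}{k}\Big)^{k/2}\le\frac{\E|Mx|^2}{k}
=\frac{\|M\|_F^2}{k}\le\frac{2+\delta^2}{32}.
\]
If $\delta\ge2/3$, the last expression is at most $11\delta^2/64$, which is
less than $\delta^2/(4\sqrt2)$.

Now let $\delta<2/3$. Every term of $\per M$ contains at least $k-2$
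entries of $M'$, so we may assume that $\delta>0$. For $\zeta\in\C$, let
$M_\zeta$ be obtained from $M$ by multiplying the entries of $M'$ by
$\zeta$. Then $\zeta^{-2}\per M_\zeta$ is a polynomial in $\zeta$.

Take $|\zeta|=2/(3\delta)>1$. The coordinate of $M_\zeta x$ in the deleted
row has mean absolute value at most $1$. The other $k-1$ coordinates form a
vector of norm at most $\frac23\sqrt{k-1}+1$. By \eqref{EGlynn} and the
arithmetic-geometric mean inequality,
\[
|\per M_\zeta|\le\Big(\frac23+\frac1{\sqrt{k-1}}\Big)^{k-1}
\le0.85^{31}<\frac1{100}.
\]
The maximum principle now gives $|\per M|\le9\delta^2/400$, which is
again less than $\delta^2/(4\sqrt2)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tblock}}]\hfill

\noindent{\bf Proof of (1).}
Define $A_l\in\bp_n(\C)$ by $(A_l)_{st}:=(H_{st})_{ll}$. As in
\cite[Section 5]{GKR}, a simultaneous permutation of rows and columns turns
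$H$ into $A_1\oplus\cdots\oplus A_k$. Thus $\per H=\prod_l\per A_l$, while
$(\per H_{st})_{s,t}=A_1\circ\cdots\circ A_k$. Now apply Corollary
\ref{Cthree}.\medskip

\noindent{\bf Proof of (2).}
We may assume that $H=(h_{ab})$ is a correlation matrix. Then $H_{ss}=I_k$,
and positivity of $H$ forces $\|H_{st}\|\le1$. Let $V_s\subset[kn]$ be the
index set of the $s$th block.

Given a permutation $\pi$ of $[n]$, a \emph{lift} of $\pi$ is a choice of
indices $a_s\in V_s$ and $b_s\in V_{\pi(s)}$ for each $s$ with
$\pi(s)\ne s$, such that all the chosen indices are distinct. Choose the
pairs $(a_s,b_s)$ one after another. Each block supplies at most two
indices in total. So at each stage, the earlier choices exclude at most one
row and one column of $H_{s\pi(s)}$. Lemma \ref{Lcontr} therefore gives
\[
\prod_{s=1}^n|\per H_{s\pi(s)}|
\le\sum_{\text{lifts of }\pi}\ \prod_{s:\,\pi(s)\ne s}
\frac{|h_{a_sb_s}|^2}{4\sqrt2}.
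\]

The pairs $\{a_s,b_s\}$ of a lift form a matching $\mu$ of $[kn]$.
Collapsing each $V_s$ to a point turns $\mu$ into a disjoint union of
cycles of length at least $2$, so there are at most $|\mu|/2$ cycles. The
permutation and its lift are determined by $\mu$ together with an
orientation of each cycle. Hence each matching arises at most $2^{|\mu|/2}$
times. Summing over $\pi$, we conclude that
\[
\per\big((\per H_{st})_{s,t=1}^n\big)
\le\sum_\mu2^{|\mu|/2}\prod_{\{a,b\}\in\mu}\frac{|h_{ab}|^2}{4\sqrt2}
=\sum_\mu\prod_{\{a,b\}\in\mu}\frac{|h_{ab}|^2}{4}.
\]
By Theorem \ref{Tmatch}, the right side is at most $\per H$.
\end{proof}

\end{document}
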